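\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{{\mathrm T}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{P_n}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\wh}{\widehat}
\newcommand{\Normal}{\operatorname{Normal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}

\title{A short proof of asymptotic normality\\
for generalized additive partial linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Wang, Liu, Liang and Carroll
(2011) that the spline quasi-likelihood estimator of the linear coefficients
in a generalized additive partial linear model is asymptotically normal. We
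write down an explicit sample average, check that the score at this one point
is negligible, and conclude by concavity. No preliminary consistency or rate
theorem and no empirical process theory are needed. The conditions are weaker
than the original ones, and they cover logistic and Poisson regression with a
bounded predictor. We also show that centering the splines in the sample,
rather than in the population, can add a term to the limiting covariance, and
we compute that term.
\end{abstract}

\section{Introduction}

The generalized linear model [Nelder and Wedderburn (1972)] makes a transformed
mean linear in the covariates, and the generalized additive model [Hastie and
Tibshirani (1990)] makes it a sum of smooth functions. The generalized additive
partial linear model (GAPLM) has terms of both kinds. Once the smooth terms are
replaced by polynomial splines, as in Stone (1986), fitting a GAPLM amounts to
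fitting a generalized linear model whose dimension grows with the sample size.

Wang, Liu, Liang and Carroll (2011), henceforth WLLC, proved in their Theorem~2
that the resulting estimator of the linear coefficients is root-$n$
asymptotically normal. Their proof passes through an intermediate estimator,
convergence rates in three norms, a bracketing entropy bound and a maximal
inequality, and then expands the score equation at the estimator. Cheng, Zhou
and Huang (2014) treat clustered data and a wider range of knots, again by
empirical process methods, assuming bounded covariates and sub-Gaussian errors.

A second line of work concerns general models of growing dimension; see Portnoy
(1988), He and Shao (2000), Andresen and Spokoiny (2014) and Gauss and Nagler
(2024). The result closest to our argument is Corollary~3.1 of Kuchibhotla
(2018), which uses a fixed point theorem to bound the distance from a smooth
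convex M-estimator to its linear approximation. With $N$ knots and linear
covariates $Z_i$, that bound contains a term of order $\max_i|Z_i|N/n$. This
need not be $o_P(n^{-1/2})$ when $Z$ has only the two moments that WLLC assume.

In this paper we evaluate the score at a single explicit point and never expand
it at the estimator. After $Z$ is made orthogonal to the splines, the
information matrix is block diagonal and the expected answer $\theta^*$ is a
pair of sample averages. Its spline block has size $(N/n)^{1/2}$ and its linear
block has size $n^{-1/2}$. Knowing these sizes in advance is what shortens the
proof. The score at $\theta^*$ consists of a Hessian fluctuation and a Taylor
remainder, and one elementary bound, (\ref{key}) below, makes both
$o_P(n^{-1/2})$. Concavity then puts the estimator within $o_P(n^{-1/2})$ of
$\theta^*$. Apart from Jackson's theorem on spline approximation, we use only
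Markov's inequality, the law of large numbers and the ordinary central limit
theorem.

The individual devices are classical. The point $\theta^*$ is a one-step
approximation as in Bickel (1975), and the concavity step is a form of Lemma~2
of Hjort and Pollard (1993). Projecting $Z$ on the nuisance space is standard in
partial linear models [Chen (1988)]. The supremum bound for splines and the
second moment bound for the Gram matrix are familiar from Stone (1986) and Newey
(1997). Our contribution is to arrange them so that nothing else is needed.

Section~\ref{sec:model} describes the model. Section~\ref{sec:est} defines the
estimator and states the theorem. Section~\ref{sec:center} examines how the
splines are centered, and Section~\ref{sec:concl} comments on the scope of the
argument. All proofs are in the Appendix.

\section{The models}\label{sec:model}

Consider a response $Y$ and covariates $T=(X,Z)$, with $X\in[0,1]^{d_1}$ and
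$Z\in\R^{d_2}$. For a known link $g$, the GAPLM specifies
\begin{equation}\label{model}
g\{E(Y\mid T)\}=m_0(T)=\eta_0(X)+Z^\T\beta_0,\qquad
\eta_0(x)=\sum_{k=1}^{d_1}\eta_{0k}(x_k),
\end{equation}
where $E\eta_{0k}(X_k)=0$. A positive working variance function $V$ determines
a quasi-likelihood $Q$ through
$\partial Q(\mu,y)/\partial\mu=(y-\mu)/V(\mu)$. For $j=1,2$, put
\[
q_j(m,y)=\frac{\partial^j}{\partial m^j}Q\{g^{-1}(m),y\},\qquad
\rho_j(m)=\frac{\{dg^{-1}(m)/dm\}^j}{V\{g^{-1}(m)\}}.
\]
Then $q_1=\{y-g^{-1}(m)\}\rho_1$ and $q_2=\{y-g^{-1}(m)\}\rho_1'-\rho_2$.
At the true predictor we abbreviate
\[
e=q_1(m_0,Y),\qquad w=-q_2(m_0,Y),\qquad \rho=\rho_2(m_0),
\]
so that
\begin{equation}\label{cond}
E(e\mid T)=0,\qquad E(w\mid T)=\rho .
\end{equation}

\section{Estimation method}\label{sec:est}

\subsection{Maximum quasi-likelihood}

The data are $n$ independent copies $(Y_i,T_i)$ of $(Y,T)$, and $\Pn$ denotes
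the sample average. Divide $[0,1]$ into $N=N(n)$ equal intervals, and let
$\mathcal S_n$ be the splines of fixed order $r$, that is, of degree $r-1$, on
this partition. Define
\[
\Gn^0=\Bigl\{\sum_{k=1}^{d_1}\eta_k(x_k):\ \eta_k\in\mathcal S_n,\
E\eta_k(X_k)=0\Bigr\}.
\]
This is the span of the normalized basis that WLLC adopt for their asymptotic
analysis, in their display~(5). The estimator $(\wh\eta,\wh\beta)$ maximizes
\begin{equation}\label{ql}
L(\eta,\beta)=\Pn Q[g^{-1}\{\eta(X)+Z^\T\beta\},Y]
\end{equation}
over $\Gn^0\times\R^{d_2}$. Their other two descriptions of the spline space are
treated in Section~\ref{sec:center}.

\subsection{Assumptions and asymptotic results}

All projections below are taken coordinatewise in the inner product
$\langle f,h\rangle=E(\rho fh)$. Let $\mathcal A$ be the closed linear span of
the square integrable functions $h(X_k)$ with mean zero, $1\le k\le d_1$. Let
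$\Gamma^{\rm add}(X)$ be the projection of $Z$ on $\mathcal A$, and set
\[
\Zt=Z-\Gamma^{\rm add}(X),\qquad \Omega=E(\rho\Zt\Zt^\T),\qquad
\Sigma=E(e^2\Zt\Zt^\T).
\]
WLLC project $\Gamma(X)=E(\rho Z\mid X)/E(\rho\mid X)$ instead of $Z$. The
result is the same, since $Z-\Gamma(X)$ is orthogonal to all functions of $X$.

For $p=v+\alpha$, with $v\ge0$ an integer and $0<\alpha\le1$, let
$\mathcal H(p)$ be the functions on $[0,1]$ whose $v$th derivative is H\"older
continuous with exponent $\alpha$. The letters $c$ and $C$ denote positive
constants that do not depend on $n$ and may change from line to line. Our
conditions are as follows.

\begin{itemize}
\item[(A1)] Each $\eta_{0k}$ belongs to $\mathcal H(p)$, where $p\le r$.
\item[(A2)] $q_2(m,y)\le0$ for all $m\in\R$ and all possible responses $y$. For
some $t_0>0$, almost surely and for all $|t|\le t_0$,
\[
c\le -q_2(m_0+t,Y)\le C,\qquad |q_2(m_0+t,Y)-q_2(m_0,Y)|\le C|t|.
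\]
\item[(A3)] $X$ has a density between $c$ and $C$ on $[0,1]^{d_1}$.
\item[(A4)] $E|Z|^2<\infty$, $E(e^2\mid T)\le C$, and $\Omega$ is nonsingular.
\item[(A5)] $n^{1/(2p)}\ll N\ll n^{1/3}$.
\end{itemize}

\begin{remark}\label{rem:cond}
These conditions follow from conditions (C1)--(C8) of WLLC.

Their (C1) is (A1) with $p>2$, and their Appendix takes the spline order to
satisfy $p<r-1$. Their (C3) is (A3), and their (C5) is (A5) with $n^{1/4}$ in
place of $n^{1/3}$.

Their (C2) requires $c<-q_2<C$ and $|\partial q_2/\partial m|<C$ on the whole
line, which gives (A2). As printed, it also bounds $|\partial q_2/\partial m|$
away from zero. No bounded function on $\R$ has that property, and we omit it.

Their (C4) bounds the eigenvalues of $E(ZZ^\T\mid X)$ above and below, so
$E|Z|^2<\infty$. Their (C7) and (C8) bound $\rho_1(m_0)$ and
$\operatorname{var}(Y\mid T)$, so $E(e^2\mid T)\le C$. Nonsingularity of
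$\Omega$ is presupposed by the statement of their theorem.

We do not need their (C6), which asks that the components of
$\Gamma^{\rm add}$ lie in $\mathcal H(p)$. Unlike (C2), condition (A2) holds for
logistic and Poisson regression whenever $m_0(T)$ is bounded.
\end{remark}

\begin{theorem}\label{thm:main}
Under {\rm(A1)--(A5)}, with probability tending to one the maximizer
$(\wh\eta,\wh\beta)$ exists and is unique, and
\begin{equation}\label{lin}
\wh\beta-\beta_0=\Omega^{-1}\Pn(e\Zt)+o_P(n^{-1/2}).
\end{equation}
Consequently
$\sqrt n(\wh\beta-\beta_0)\to\Normal(0,\Omega^{-1}\Sigma\Omega^{-1})$ in
distribution.
\end{theorem}

Suppose that $\operatorname{var}(Y\mid T)=\sigma^2V\{E(Y\mid T)\}$. Then
$E(e^2\mid T)=\sigma^2\rho$, so $\Sigma=\sigma^2\Omega$ and the limit is
$\Normal(0,\sigma^2\Omega^{-1})$. In the exponential family of WLLC we have
$\sigma^2=1$, and this is their Theorem~2:
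\[
\sqrt n(\wh\beta-\beta_0)\to\Normal(0,\Omega^{-1}).
\]

\section{Centering of the spline components}\label{sec:center}

WLLC also describe their estimator as the maximizer of (\ref{ql}) over two other
spaces, in their displays (3) and (4). One is the space of additive splines
centered in the sample,
\[
\Gn=\{\eta-\Pn\eta:\eta\in\Gn^0\},
\]
and the other is the space $\Gn^+$ of all additive splines. The three problems
are presented there as equivalent, but in general they are not. The difference
is governed by $\kappa=E(\rho\Zt)$.

For $\Gn^+$, Theorem~\ref{thm:main} and its proof hold unchanged, provided that
the constants are added to $\mathcal A$ in the definition of $\Zt$. If
$\kappa=0$, adding them does not alter $\Zt$. For $\Gn$ a new term appears.

\begin{theorem}\label{thm:emp}
Under {\rm(A1)--(A5)}, with probability tending to one $L$ has a unique maximizer
$(\check\eta,\check\beta)$ over $\Gn\times\R^{d_2}$, and
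\[
\check\beta-\beta_0=\Omega^{-1}\Pn\{e\Zt+\kappa\,\eta_0(X)\}+o_P(n^{-1/2}).
\]
Consequently $\sqrt n(\check\beta-\beta_0)$ is asymptotically normal with mean
zero and covariance
\[
\Omega^{-1}\bigl\{\Sigma+E\eta_0^2(X)\,\kappa\kappa^\T\bigr\}\Omega^{-1}.
\]
\end{theorem}

Thus $\check\beta$ has the same limit as $\wh\beta$ exactly when $\kappa=0$ or
$\eta_0=0$. If $Z$ contains an intercept, the two estimators differ only in that
coordinate, so all the slopes have the limit given by WLLC.

The extra term can be seen directly. Take $Z\equiv1$, the identity link and
standard normal errors, so that $\Omega=\Sigma=\kappa=1$. The elements of $\Gn$
are orthogonal to the constants in the sample. Hence $\check\beta$ is the sample
mean of the $Y_i$, and its variance is $\{1+E\eta_0^2(X)\}/n$ rather than $1/n$.

\section{Concluding remarks}\label{sec:concl}

The proof locates the whole coefficient vector to within $o_P(n^{-1/2})$. The
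rate $(N/n)^{1/2}$ for $\wh\eta$ in $L_2$ is therefore a by-product, read off
from (\ref{param}) and (\ref{star}) below, whereas WLLC need it as an input. The
price of approximating the whole vector is the range (A5). This range contains
that of WLLC, but Cheng, Zhou and Huang (2014) allow a wider one under stronger
tail conditions. We have not considered the variable selection results of WLLC.

\appendix
\section*{Appendix}
\setcounter{section}{1}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm,
$\|\cdot\|_\infty$ for the supremum norm, and $\|f\|_n^2=\Pn|f|^2$. By (A2) and
(\ref{cond}), both $w$ and $\rho$ lie between $c$ and $C$.

Let $b=b(X)$ be the vector formed by an orthonormal basis of $\Gn^0$; it has at
most $CN$ entries. Let $\Gamma_n(X)$ be the projection of $Z$ on $\Gn^0$, and put
\[
U=Z-\Gamma_n(X),\qquad D=\binom{b}{U},\qquad \wh H=\Pn(wDD^\T).
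\]
By (\ref{cond}) and orthogonality,
\[
H=E\wh H=\diag(I,\Omega_n),\qquad \Omega_n=E(\rho UU^\T).
\]
We split vectors $\theta=(\gamma^\T,\delta^\T)^\T$ into blocks matching $b$
and $U$.

\subsection{Technical lemmas}

We use Jackson's theorem for splines [de Boor (2001), Chapter XII, page 149].
If $h$ has $v$ continuous derivatives on $[0,1]$, where $0\le v\le r-1$, then
\begin{equation}\label{jackson}
\inf_{s\in\mathcal S_n}\|h-s\|_\infty\le
C N^{-v}\sup_{|x-x'|\le1/N}|h^{(v)}(x)-h^{(v)}(x')|.
\end{equation}

\begin{lemma}\label{lem:spline}
{\rm(a)} There is a nonrandom $\eta_n\in\Gn^0$ for which $a=\eta_n-\eta_0$
satisfies $\|a\|_\infty=o(n^{-1/2})$.
{\rm(b)} $E|U-\Zt|^2\to0$, and hence $\Omega_n\to\Omega$.
{\rm(c)} $\sup_x|b(x)|^2\le CN$.
\end{lemma}

\begin{proof}
(a) Approximate each $\eta_{0k}$ by (\ref{jackson}) and subtract the mean of the
approximant. The error is $O(N^{-p})=o(n^{-1/2})$.

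(b) Continuous functions are dense in $L_2$. By (\ref{jackson}) with $v=0$, the
distance from any fixed element of $\mathcal A$ to $\Gn^0$ therefore tends to
zero. Since $\Gn^0\subset\mathcal A$, the function $\Gamma_n$ is also the
projection of $\Gamma^{\rm add}$ on $\Gn^0$. Hence
$\Gamma_n\to\Gamma^{\rm add}$ in $L_2$.

(c) Write an additive spline $\eta$ as a constant plus $\sum_k\eta_k(x_k)$ with
$\int_0^1\eta_k=0$. These terms are orthogonal for Lebesgue measure. All norms
on the polynomials of degree less than $r$ are equivalent, so rescaling each
knot interval gives $\|\eta_k\|_\infty^2\le CN\int_0^1\eta_k^2$. By (A3),
\[
\|\eta\|_\infty^2\le CN\int\eta^2\,dx\le CN\langle\eta,\eta\rangle .
\]
Apply this to $\eta=b(x)^\T b(\cdot)$, for which
$\eta(x)=\langle\eta,\eta\rangle=|b(x)|^2$.
\end{proof}

\begin{lemma}\label{lem:design}
{\rm(a)} $\max_i|D_i|=o_P(n^{1/2})$, and with probability tending to one,
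\begin{equation}\label{equiv}
c|u|\le\|D^\T u\|_n\le C|u|\qquad\text{for all }u.
\end{equation}
{\rm(b)} If $\theta$ is a random vector with $|\gamma|=O_P\{(N/n)^{1/2}\}$ and
$|\delta|=O_P(n^{-1/2})$, then
\[
\max_i|D_i^\T\theta|=o_P(1),\qquad
|(\wh H-H)\theta|+\|(D^\T\theta)^2\|_n=o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
(a) Since $E|\Zt|^2<\infty$, we have $n\pr(|\Zt|>\epsilon n^{1/2})\to0$ for each
$\epsilon>0$. With Lemma~\ref{lem:spline}(b) this gives
\[
\max_i|U_i|\le\max_i|\Zt_i|+n^{1/2}\|U-\Zt\|_n=o_P(n^{1/2}).
\]
Also $\max_i|b_i|\le CN^{1/2}=o(n^{1/2})$.

The columns of $\wh H-H$ that correspond to $b$ form the matrix
$(\Pn-E)(wDb^\T)$. Its expected squared Frobenius norm is at most
\[
n^{-1}E(w^2|D|^2|b|^2)\le Cn^{-1}N\operatorname{tr}H\le CN^2/n .
\]
These columns therefore have norm $O_P(Nn^{-1/2})=o_P(1)$. By symmetry, only the
block $\Pn(wUU^\T)-\Omega_n$ remains. It is $o_P(1)$ by the law of large numbers
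for $w\Zt\Zt^\T$, because $E\|UU^\T-\Zt\Zt^\T\|\to0$. Thus
$\|\wh H-H\|=o_P(1)$. Now (\ref{equiv}) follows, since $c\le w\le C$ and, for
large $n$, the eigenvalues of $H$ lie between $c$ and $C$.

(b) The bounds just used give $\max_i|b_i^\T\gamma|=O_P(Nn^{-1/2})$ and
$\max_i|U_i^\T\delta|=o_P(1)$, which proves the first claim. Next,
\[
\|(D^\T\theta)^2\|_n\le
2\max_i|b_i^\T\gamma|\,\|b^\T\gamma\|_n+2\max_i|U_i^\T\delta|\,\|U^\T\delta\|_n .
\]
By (\ref{equiv}) and the bounds on the columns of $\wh H-H$, both
$\|(D^\T\theta)^2\|_n$ and $|(\wh H-H)\theta|$ are at most
\begin{equation}\label{key}
O_P(Nn^{-1/2})\,|\gamma|+o_P(1)\,|\delta|=O_P(N^{3/2}/n)+o_P(n^{-1/2}).
\end{equation}
This is $o_P(n^{-1/2})$ because $N^3\ll n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Parametrize $\Gn^0\times\R^{d_2}$ bijectively by
\begin{equation}\label{param}
\eta=\eta_n+b^\T\gamma-\Gamma_n^\T\delta,\qquad \beta=\beta_0+\delta .
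\end{equation}
The predictor $\eta(X)+Z^\T\beta$ becomes $m_0+a+D^\T\theta$, and (\ref{ql})
becomes a concave function $\ell(\theta)$.

\medskip\noindent\emph{Step 1: the candidate.}
Define $\theta^*=H^{-1}\Pn(eD)$, that is, $\gamma^*=\Pn(eb)$ and
$\delta^*=\Omega_n^{-1}\Pn(eU)$. By (\ref{cond}), (A4) and
Lemma~\ref{lem:spline},
\[
E|\gamma^*|^2\le CN/n,\qquad
E|\Pn\{e(U-\Zt)\}|^2\le Cn^{-1}E|U-\Zt|^2=o(n^{-1}).
\]
Hence
\begin{equation}\label{star}
|\gamma^*|=O_P\{(N/n)^{1/2}\},\qquad
\delta^*=\Omega^{-1}\Pn(e\Zt)+o_P(n^{-1/2}).
\end{equation}
In particular, Lemma~\ref{lem:design}(b) applies to $\theta^*$.

\medskip\noindent\emph{Step 2: its score.}
Let $\Delta=a+D^\T\theta^*$, so that $\max_i|\Delta_i|=o_P(1)$. By (A2) and the
mean value theorem, with probability tending to one we have, at every
observation,
\[
q_1(m_0+\Delta,Y)=e-wD^\T\theta^*+R,\qquad |R|\le C\{|a|+(D^\T\theta^*)^2\}.
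\]
Lemmas \ref{lem:spline}(a) and \ref{lem:design}(b) give
$\|R\|_n=o_P(n^{-1/2})$. By (\ref{equiv}) and the Cauchy--Schwarz inequality,
$|\Pn(RD)|\le C\|R\|_n$. Since $\Pn(eD)=H\theta^*$,
\[
\nabla\ell(\theta^*)=(H-\wh H)\theta^*+\Pn(RD)=o_P(n^{-1/2}).
\]

\medskip\noindent\emph{Step 3: concavity.}
Put $s_n=|\nabla\ell(\theta^*)|$. By Lemma~\ref{lem:design}(a), with probability
tending to one, $\max_i|\Delta_i+D_i^\T u|\le t_0$ for all $|u|\le n^{-1/2}$. On
this ball, (A2) and (\ref{equiv}) give $-\nabla^2\ell(\theta^*+u)\succeq 2cI$.
Therefore
\[
\ell(\theta^*+u)-\ell(\theta^*)\le|u|\,(s_n-c|u|),\qquad |u|\le n^{-1/2}.
\]
By Step~2, with probability tending to one the right side is negative on the
boundary of the ball. Concavity then gives $\ell<\ell(\theta^*)$ everywhere
outside it. So $\ell$ attains its maximum inside the ball, at a point
$\wh\theta$ that is unique by strict concavity there. The last display gives
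\[
|\wh\theta-\theta^*|\le s_n/c=o_P(n^{-1/2}).
\]
Since $\wh\beta-\beta_0=\wh\delta$, (\ref{star}) yields (\ref{lin}). The central
limit theorem for $e\Zt$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:emp}}

We repeat the three steps with a shifted candidate. Put
\[
\bar\eta=\Pn\eta_0=O_P(n^{-1/2}),\qquad \nu=\binom{\Pn b}{-\Pn\Gamma_n}.
\]
The functions $b$ and $\Gamma_n$ have mean zero, so
$|\nu|=O_P\{(N/n)^{1/2}\}$. Subtracting $\Pn\eta$ from $\eta$ in (\ref{param})
parametrizes $\Gn\times\R^{d_2}$, with predictor
\[
m_0+a-\Pn a-\bar\eta+(D-\nu)^\T\theta .
\]

Take $\theta^\dagger=\theta^*+\bar\eta H^{-1}E(\rho D)$. Bessel's inequality
gives $|H^{-1/2}E(\rho D)|^2\le E\rho$, so Lemma~\ref{lem:design}(b) applies to
$\theta^\dagger$. Since $E(\rho U)\to\kappa$,
\begin{equation}\label{dagger}
\delta^\dagger=\Omega^{-1}\Pn\{e\Zt+\kappa\,\eta_0(X)\}+o_P(n^{-1/2}).
\end{equation}

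At $\theta^\dagger$ the predictor is
$m^\dagger=m_0+a^\dagger-\bar\eta+D^\T\theta^\dagger$, where
$a^\dagger=a-\Pn a-\nu^\T\theta^\dagger$. Here
$\|a^\dagger\|_\infty=o(n^{-1/2})+O_P(N/n)=o_P(n^{-1/2})$. As in Step~2,
\[
q^\dagger:=q_1(m^\dagger,Y)=e+w\bar\eta-wD^\T\theta^\dagger+R,\qquad
|R|\le C\{|a^\dagger|+\bar\eta^2+(D^\T\theta^\dagger)^2\}.
\]
Thus $\|R\|_n=o_P(n^{-1/2})$, and (\ref{equiv}) gives
$\Pn q^\dagger=O_P\{(N/n)^{1/2}\}$. Because
$H\theta^\dagger=\Pn(eD)+\bar\eta E(wD)$, the score at $\theta^\dagger$ is
\[
\Pn\{q^\dagger(D-\nu)\}
=(H-\wh H)\theta^\dagger+\Pn(RD)+\bar\eta\,(\Pn-E)(wD)-\nu\,\Pn q^\dagger .
\]
The first two terms are $o_P(n^{-1/2})$ as before. The third is
$O_P(N^{1/2}/n)$, since $E|(\Pn-E)(wD)|^2\le CN/n$, and the fourth is
$O_P(N/n)$. The score is therefore $o_P(n^{-1/2})$.

Since $|\nu|=o_P(1)$, Lemma~\ref{lem:design}(a) remains true for $D-\nu$. Step~3
then shows that the maximizer exists, is unique, and lies within
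$o_P(n^{-1/2})$ of $\theta^\dagger$. The expansion follows from (\ref{dagger}).
By (\ref{cond}), $e\Zt$ and $\eta_0(X)$ are uncorrelated, which gives the stated
covariance. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile
semiparametric estimation. \emph{Electron. J. Stat.} \textbf{8}.
arXiv:1303.4640.

Bickel, P. J. (1975). One-step Huber estimates in the linear model.
\emph{J. Amer. Statist. Assoc.} \textbf{70} 428--434.

Chen, H. (1988). Convergence rates for parametric components in a partly linear
model. \emph{Ann. Statist.} \textbf{16} 136--146.

Cheng, G., Zhou, L. and Huang, J. Z. (2014). Efficient semiparametric estimation
in generalized partially linear additive models for longitudinal/clustered data.
\emph{Bernoulli} \textbf{20} 141--163.

de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised ed. Springer,
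New York.

Gauss, J. and Nagler, T. (2024). Asymptotics for estimating a diverging number
of parameters---with and without sparsity. arXiv:2411.17395.

Hastie, T. J. and Tibshirani, R. J. (1990). \emph{Generalized Additive Models}.
Chapman and Hall, London.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions.
\emph{J. Multivariate Anal.} \textbf{73} 120--135.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex
processes. Preprint, arXiv:1107.3806.

Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators.
arXiv:1809.05172.

Nelder, J. A. and Wedderburn, R. W. M. (1972). Generalized linear models.
\emph{J. Roy. Statist. Soc. Ser. A} \textbf{135} 370--384.

Newey, W. K. (1997). Convergence rates and asymptotic normality for series
estimators. \emph{J. Econometrics} \textbf{79} 147--168.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential
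families when the number of parameters tends to infinity. \emph{Ann. Statist.}
\textbf{16} 356--366.

Stone, C. J. (1986). The dimensionality reduction principle for generalized
additive models. \emph{Ann. Statist.} \textbf{14} 590--606.

Wang, L., Liu, X., Liang, H. and Carroll, R. J. (2011). Estimation and variable
selection for generalized additive partial linear models. \emph{Ann. Statist.}
\textbf{39} 1827--1851.

\endgroup
\end{document}
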